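\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\ZK}{\mathrm{ZK}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Zero Knowledge Against Every Finite-State Verifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
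We study {\em zero-knowledge\/} interactive proofs in which the verifier is a two-way probabilistic finite automaton (2PFA). The setting was introduced by Dwork and Stockmeyer in 1988. A zero-knowledge proof is {\em nontrivial\/} if the verifier cannot recognize the language on its own. Dwork and Stockmeyer gave a nontrivial proof for verifiers that both sweep their input and run in expected polynomial time. Their work left open whether such proofs exist for general finite-state verifiers.

We show that they do. The language $\{0^y10^{y^2} : y \geq 0\}$, which no 2PFA recognizes with bounded error, has a proof system with a polynomial-time finite-state verifier that is zero knowledge against {\em every\/} finite-state verifier, regardless of its head movements and running time. Whatever such a verifier can decide about a member of the language with the help of our prover, a deterministic finite automaton can decide with no help. The same proof system works for $\{0^y10^{p(y)} : y \geq 0\}$, for every nonconstant polynomial $p$ with nonnegative integer coefficients. It follows that, unconditionally, the class of languages with finite-state zero-knowledge proofs lies strictly between the languages recognized by 2PFAs and the languages with finite-state interactive proofs.
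\end{abstract}

\maketitle

\section{Introduction}

An {\em interactive proof\/} is a protocol in which a powerful prover convinces a weak verifier that a word belongs to a language. The proof is {\em zero knowledge\/} if no verifier, not even one that deviates from the protocol, learns anything else from it \cite{GMR89}. A language that the verifier recognizes on its own has a trivial zero-knowledge proof, in which the prover says nothing. The first question about any class of verifiers is therefore whether it admits a {\em nontrivial\/} one. For polynomial-time Turing machines, a positive answer would separate BPP from PSPACE, and so the known answers rely on assumptions.

Dwork and Stockmeyer suggested studying verifiers for which lower bounds can be proved, namely two-way probabilistic finite automata (2PFAs) \cite{DS88,DS92a,DS92b}. Even with no prover, these automata are surprisingly strong. They recognize the language $\{0^y10^y : y \geq 0\}$ of unary palindromes \cite{Fre81}, although they need exponential time for it \cite{GW86}, and in polynomial time they recognize only regular languages \cite{DS90}. With a prover, they verify every language in deterministic time $2^{O(n)}$ \cite{DS92a}. Since a finite automaton cannot store a transcript, zero knowledge is defined in \cite{DS92b} by means of recognition: if a verifier can tell apart two subsets of the language with the help of the prover, then some automaton can tell them apart with no help. Two results are proved there. On the negative side, the language of palindromes has an interactive proof but no zero-knowledge one. On the positive side, unary palindromes have a nontrivial zero-knowledge proof when all verifiers, honest or not, run in expected polynomial time and are {\em sweeping}, that is, turn their head only at the ends of the input.

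Finite-state verifiers have been studied further since then \cite{Con93,SY14,DY18,GS25}. Unconditional zero knowledge has also been obtained for logarithmic-space verifiers \cite{Kil88} and for streaming verifiers \cite{CDGH24}, where both the verifier and the simulator have memory that grows with the input. To the best of our knowledge, however, the positive result of \cite{DS92b} has not been extended. No nontrivial zero-knowledge proof has been known for general finite-state verifiers, or when just one of the two restrictions is dropped.

In this paper we give such a proof. Let us first explain the difficulty. The head of a two-way verifier is a counter. A prover that repeats a string several times supplies a second counter, and with two counters the verifier can run computations that have nothing to do with the protocol. In Example~\ref{naive}, we show how the standard proof that one number is the square of another lets the verifier learn whether the number is a power of~$2$. Dropping the time bound raises a second difficulty. Between two messages, the verifier may wait for events of exponentially small probability, which is exactly how 2PFAs recognize nonregular languages. Finally, the language has to be hard for all 2PFAs, and so unary palindromes are of no use.

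Formally, for a nonconstant polynomial $p$ with nonnegative integer coefficients, let
\[ L_p=\{0^y10^{p(y)} : y \geq 0\}. \]
We describe a proof system for $L_p$ with an arbitrarily small error and a verifier that runs in expected polynomial time. We prove that for every finite-state verifier $\V^*$, there is $m \geq 1$ such that the probability that $\V^*$ accepts $0^y10^{p(y)}$, when it interacts with our prover, converges as $y$ grows within each residue class modulo $m$. Thus, in the limit, $\V^*$ learns only $y \bmod m$, which a deterministic automaton computes on its own. When the degree of $p$ is at least $2$, no 2PFA recognizes $L_p$, and so the proof is nontrivial. The honest verifier can also be made sweeping, at the price of exponential time. Hence, nontrivial zero knowledge exists for general verifiers, for polynomial-time verifiers, and for sweeping verifiers. Taking $p(y)=y$, we also get a proof for unary palindromes that is zero knowledge with no restriction on the cheating verifier.

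Our prover sends a constant number of {\em clocks}. A clock is a string of $0$'s whose length is random: its distribution is geometric, modulated by a sine wave whose period is linear in $y$. A clock is too blurred to measure a single block of the input exactly. The honest verifier, however, traverses the block a secret number of times while the clock runs. If the length of the block is right, this does not shift the wave, and otherwise it shifts the wave by an amount that the prover cannot predict. Hiding a random choice from the prover, and using random walks as biased coins, are techniques from \cite{DS92a}. Measuring a length by a rotation is reminiscent of the quantum automata of \cite{AW02}.

Most of our work goes into the analysis of cheating verifiers. A clock has only three Fourier modes. Accordingly, the interaction is a linear combination of boundedly many runs of the verifier with no prover, but with complex weights. We split these runs into two kinds of segments. In segments with no communication, the weights are positive and exponentially small events matter. We handle them with the Markov chain tree theorem. In the other segments, the weights oscillate but polynomial precision suffices. We handle them by locating the poles of a Green's function. In both cases we obtain asymptotic expansions in powers of $y$, and a bounded function with such an expansion converges.

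\section{Preliminaries}

\subsection{Finite-state verifiers}
A {\em 2PFA\/} has a finite set of states and a read-only head that moves on the input, which is enclosed between two endmarkers. It starts on the left endmarker. In each step, it draws a new state and a head move in $\{-1,0,1\}$, according to rational probabilities that depend on the current state and the scanned symbol. It halts when it enters its accepting or rejecting state, and it may also run forever. A {\em configuration\/} consists of a state and a head position.

A {\em verifier\/} is a 2PFA that also has {\em communication states}. In such a state, it makes a {\em query}: it sends a symbol to the prover, receives a symbol in response, and changes its state according to the response without moving its head. A {\em prover\/} maps the input and the symbols exchanged so far to a distribution on the next response. In particular, it does not see the coins or the head of the verifier. A verifier is {\em polynomial-time\/} if its expected running time is bounded by a polynomial in the length of the input, for all provers. It is {\em sweeping\/} if its head changes direction only on the endmarkers.

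For $\varepsilon<\frac12$, a prover $\P$ and a verifier $\V$ form a {\em proof system for $L$ with error $\varepsilon$} if $(\P,\V)$ accepts every word in $L$ with probability at least $1-\varepsilon$, and for every prover $\P^*$, the pair $(\P^*,\V)$ rejects every word not in $L$ with probability at least $1-\varepsilon$.

\subsection{Zero knowledge}
A 2PFA, or a pair of a prover and a verifier, {\em separates\/} a set $X$ of words from a set $Y$ if there is $\varepsilon<\frac12$ such that it accepts every word in $X$, and rejects every word in $Y$, with probability at least $1-\varepsilon$. A 2PFA {\em recognizes\/} $L$ if it separates $L$ from its complement.

Consider a class $\C$ of verifiers. A proof system $(\P,\V)$ for $L$, with $\V\in\C$, is {\em zero knowledge for $\C$} if for every $\V^*\in\C$ and all $X,Y\subseteq L$ such that $(\P,\V^*)$ separates $X$ from $Y$, some 2PFA in $\C$ separates $X$ from $Y$. This is the strong form of the {\em recognition zero knowledge\/} of \cite{DS92b}. The basic form asks for the 2PFA only when $\V^*$ rejects $Y$ against all provers, and so it follows from the form we use. We denote by $\REC(\C)$, $\ZK(\C)$, and $\IP(\C)$ the classes of languages that are recognized by a 2PFA in $\C$, have a proof system that is zero knowledge for $\C$, and have a proof system with a verifier in $\C$, respectively. Clearly, $\REC(\C)\subseteq\ZK(\C)\subseteq\IP(\C)$ for the classes we consider.

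Throughout the paper, we fix a polynomial $p$ of degree $d\geq 1$ with nonnegative integer coefficients. Note that $p(y)\geq y$. In an input $0^y10^z$, we refer to the two endmarkers and the letter $1$ as {\em markers}, and to $0^y$ and $0^z$ as the first and second {\em blocks}.

\begin{exa}\label{naive}
A natural proof that $z=y^2$ consists of a few copies of the string $(0^y1)^y$; see \cite{DY18} for protocols of this type. For each copy, the verifier secretly decides whether to compare each run of $0$'s with $y$, the number of $1$'s with $y$, or the total number of $0$'s with~$z$.

A cheating verifier can use two runs of $0$'s in order to double the position $x$ of its head in the first block, as long as $2x\leq y$. It walks to the left endmarker, reading two symbols per cell, and walks right during the rest of the run. This brings it to position $y-2x$. It then does the same with the next run, reading one symbol per cell, and ends in position $2x$. Starting with $x=1$, it finds out whether $y$ is a power of $2$. As we shall see in Corollary~\ref{alone tame}, no 2PFA can do this, even given that $z=y^2$.
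\hfill\qed
\end{exa}

\subsection{Tame functions}
All asymptotic notation refers to $y\to\infty$. A complex function $f$, defined for all large integers $y$, is {\em tame\/} if there are $m,N\geq 1$ such that on each residue class modulo $m$, it has an asymptotic expansion $\sum_{j\geq j_0}c_jy^{-j/N}$, with $j_0\in\mathbb{Z}$. That is, for every $j_1$, the terms with $j<j_1$ approximate $f$ within $O(y^{-j_1/N})$. A function is {\em negligible\/} if it is $O(y^{-C})$ for every $C$. A matrix of a fixed dimension is tame if its entries are. The following properties are immediate.
\begin{enumerate}
\item[(T1)] Negligible functions and periodic functions are tame, and so are sums and products of tame functions.
\item[(T2)] If $f$ is tame and bounded, then $\exp(f)$ is tame, and there is $m$ such that $f$ converges on each residue class modulo $m$.
\item[(T3)] If $f$ is tame and $|f|\geq y^{-O(1)}$, then $1/f$ is tame. Hence, by Cramer's rule, if a tame matrix has an inverse whose entries are polynomially bounded, then the inverse is tame.
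\end{enumerate}
Let $\F$ be the field of convergent Puiseux series in $1/y$ with complex coefficients. We view its elements as functions of large $y$, and as such they are tame. By Puiseux's theorem, $\F$ is algebraically closed. It is also closed under complex conjugation, and a real element of $\F$ has a constant sign for large $y$.

\section{Automata with No Prover}\label{alone}
In this section we describe the behavior of 2PFAs on words of the form $0^y10^z$. We need the description twice: in order to show that our proof system is nontrivial, and in order to analyze a verifier while it does not communicate. The argument combines classical tools. For words with a single block, it is known that 2PFAs recognize only regular languages \cite{Kan91}.

\begin{lem}\label{ratio}
Let $f(y,z)$ be the probability that a 2PFA $\M$ accepts $0^y10^z$. There are $m\geq1$ and $\theta<1$ such that for all large $y$ and $z$ in fixed residue classes modulo $m$, we have that $f=F/G$, where $G>0$ and each of $F$ and $G$ is a finite, possibly empty, sum of terms of the form
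\[ R(y)\,R'(z)\,\alpha^y\beta^z\,(1+O(\theta^y+\theta^z)), \]
for reals $\alpha,\beta>0$ and real polynomials $R$ and $R'$ with positive leading coefficients.
\end{lem}

\begin{proof}
Let $U$ be the set of configurations that are accepting or cannot reach an accepting configuration. Every configuration can reach $U$. A {\em forest\/} chooses one transition for each configuration not in $U$, in a way that forms no cycle. Its weight is the product of the probabilities of the chosen transitions. By the Markov chain tree theorem for hitting probabilities \cite[Chapter~6, Lemma~3.3]{FW98}, we have that $f=F/G$, where $G$ is the total weight of all forests, and $F$ is the total weight of the forests that lead from the initial configuration to an accepting one.

We encode a forest by labeling each cell with a list that specifies, for every state, either that the corresponding configuration is in $U$, or the transition chosen for it. The labels come from a finite alphabet, each forest has one encoding, and its weight is a product of weights of labeled cells. Reachability among configurations is definable in monadic second-order logic over words. Hence, the encodings of both families of forests form regular languages \cite{Tho97}. Taking deterministic automata for them and summing over the labels, we can write each of $F$ and $G$ as $a^{\top}B^yB'B^zb$, for nonnegative vectors $a,b$ and nonnegative matrices $B,B'$. This is a finite sum of products $v(y)v'(z)$, where $v$ and $v'$ are sequences of the form $n\mapsto a'^{\top}B^nb'$, with $a'$ and $b'$ nonnegative.

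By the Perron--Frobenius theorem, there are $m$ and $\theta<1$ such that on each residue class modulo $m$, such a sequence is either eventually $0$, or of the form $R(n)\alpha^n(1+O(\theta^n))$ as in the lemma \cite[Chapter~8]{BR11}. Indeed, choose $m$ so that the irreducible diagonal blocks of $B^m$ are primitive or zero, and delete the indices that do not contribute to the given residue class. If the remaining matrix is nilpotent, the sequence is eventually $0$. Otherwise, its spectral radius $\alpha^m$ is its only eigenvalue of that modulus, and the sequence is $\Omega(\alpha^n)$.
\end{proof}

\begin{cor}\label{alone tame}
For every 2PFA $\M$, the probability that $\M$ accepts $0^y10^{p(y)}$ is tame.
\end{cor}

\begin{proof}
Fix the residue of $y$ modulo $m$, which also fixes that of $z=p(y)$. Each term in Lemma~\ref{ratio} is a polynomial in $y$ with a positive leading coefficient, times $1+O(\theta^y)$, times $\exp(\varphi(y))$, where
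\[ \varphi(y)=y\log\alpha+(p(y)-p(0))\log\beta. \]
The difference between two distinct exponents $\varphi$ grows at least linearly in absolute value. So, if $F$ is not the empty sum, then $F=R_F(y)\exp(\varphi_F(y))(1+\delta(y))$, where $\varphi_F$ is the eventually largest exponent in $F$, the polynomial $R_F$ is not zero, and $\delta$ is negligible. The same holds for $G$. Since $F\leq G$, either $\varphi_F=\varphi_G$, and $f-R_F/R_G$ is negligible, or $\varphi_F-\varphi_G\to-\infty$, and $f$ is negligible.
\end{proof}

\begin{cor}\label{hard}
If $d\geq2$, then no 2PFA recognizes $L_p$.
\end{cor}

\begin{proof}
We use the notation of the previous proof, and compare $z=p(y)$ with $z=p(y)+m$. The change multiplies each term by $\beta^m(1+o(1))$. If $F$ is the empty sum or $\varphi_F\neq\varphi_G$, then $f$ tends to $0$ for both values of $z$. Otherwise, as $d\geq2$, the exponent $\varphi_F=\varphi_G$ determines $\beta$, so the dominating terms of $F$ and $G$ all have the same $\beta$, and $f$ changes by a factor of $1+o(1)$. In both cases, $f(y,p(y)+m)-f(y,p(y))\to0$, although only one of the two words is in $L_p$.
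\end{proof}

\section{A Proof System with Clocks}\label{system}
In this section we describe a proof system for $L_p$ with a given error $0<\varepsilon<\frac12$. Let $D=2d+2$, let $r$ be such that $(d+1)\exp(-r/200)\leq\varepsilon/2$, and let $k=(d+1)r$. For an input $0^y10^z$ and $1\leq j\leq d+1$, we define
\[ h_j=y+j \qquad\text{and}\qquad g_j=z-p(-j). \]
Since $p(y)\equiv p(-j) \pmod{h_j}$, we have that $h_j$ divides $g_j$ iff it divides $z-p(y)$. The verifier uses the prover in order to check these $d+1$ divisibilities, and checks on its own that $z$ is not too large.

\subsection{The verifier}
The verifier always sends the same symbol, and treats every response other than $1$ as $0$. So we say that it {\em reads\/} a stream of $0$'s and $1$'s. It can read $h_j$ symbols by walking over the first block, and $2g_j$ symbols by walking over the second one, in both cases with a constant correction.

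The verifier can also toss, with no queries, a coin that succeeds with probability $1/(y+1)$. We use two implementations. In the first, it starts a fair random walk at the first cell of the first block, and succeeds if it reaches the letter $1$ before the left endmarker. This takes expected linear time. In the second, it sweeps the input and tosses a fair coin at each cell of the first block. It succeeds if there are no heads, fails if there is exactly one, and otherwise tries again. Coins with probability $1/(z+1)$ are obtained in the same way, and powers of these probabilities are obtained by repetition. Let $\V$ and $\V'$ be the verifiers that run the following algorithm with the first and second implementation, respectively. The constant $y_0$ is chosen below.

\begin{enumerate}
\item Reject if the input is not of the form $0^y10^z$. If $y<y_0$, decide whether $z=p(y)$ using the finite control. Otherwise, reject if $z\leq|p(-j)|$ for some $j$.
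\item Alternately toss a coin with probability $(z+1)^{-2}$ and a coin with probability $(y+1)^{-(2d+1)}$, until one of them succeeds. Reject if it is the second.
\item For $j=1,\ldots,d+1$, play $r$ {\em rounds\/} with $h=h_j$ and $g=g_j$. A round has two stages.
\begin{enumerate}
\item Toss a coin with probability $(y+1)^{-2}$. If it succeeds, go to Stage~(b). Otherwise, read $2g$ symbols and repeat Stage~(a). Reject if a $1$ is read in this stage.
\item Toss a coin with probability $(y+1)^{-(D+1)}$. If it succeeds, reject. Otherwise, read $2h$ symbols and repeat Stage~(b). The round ends as soon as a $1$ is read. It is {\em good\/} if the $1$ is among the first $h$ of the current $2h$ symbols.
\end{enumerate}
\item Accept if for every $j$, at least $\frac34r$ of the $r$ rounds are good. Otherwise, reject.
\end{enumerate}

Each loop ends after an expected polynomial number of iterations, whatever the prover does. Hence, $\V$ is polynomial-time, and $\V'$, which is sweeping, halts with probability $1$. The two verifiers accept with the same probability.

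Let $X$ be the number of times the coin fails in Stage~(a) of a round. If the stream continues with $0^Z1$ when the round starts, and the verifier does not reject during the round, then
\begin{equation}\label{good}
\text{the round is good}\quad\text{iff}\quad (Z-2gX)\bmod 2h<h.
\end{equation}

\begin{lem}\label{sound}
If $y$ is large enough and $z\neq p(y)$, then for every prover, the verifier accepts $0^y10^z$ with probability at most $\varepsilon$.
\end{lem}

\begin{proof}
Assume first that $h_j$ divides $g_j$ for all $j$. Then, $z-p(y)$ is a nonzero multiple of the least common multiple of $h_1,\ldots,h_{d+1}$. The latter is $\Omega(y^{d+1})$, as every two of the $h_j$'s have a greatest common divisor of at most $d$. Since $z\geq0$ and $p(y)=O(y^d)$, it follows that $z=\Omega(y^{d+1})$. So the verifier passes Step~(2) with probability at most $(y+1)^{2d+1}/(z+1)^2=O(1/y)$.

Assume now that $h=h_j$ does not divide $g=g_j$. The queries carry no information, so the stream is independent of the coins of the verifier, and we may fix it. If it has fewer than $k$ occurrences of $1$, the verifier does not accept. Otherwise, it determines the value $Z$ of each round. The multiples of $2g$ form a subgroup of $\mathbb{Z}_{2h}$ of order $v=h/\gcd(g,h)\geq2$. Each of its cosets has at most $\lceil v/2\rceil\leq\frac23v$ elements in $\{0,\ldots,h-1\}$. The variable $X$ is geometric, so the probabilities of its $v$ residues modulo $v$ are within a factor of $(1-(y+1)^{-2})^{-v}=1+O(1/y)$ of each other. Thus, for large $y$, the condition on the right of (\ref{good}) holds with probability at most $0.7$. The variables $X$ of different rounds are independent. By Hoeffding's inequality, the condition holds in $\frac34r$ or more of the rounds for $j$ with probability at most $\exp(-r/200)\leq\varepsilon$.
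\end{proof}

\subsection{The prover}
On the input $0^y10^{p(y)}$, with $y\geq2$, the prover $\P$ ignores the symbols it receives and responds with the stream
\[ 0^{Z_1}1\,0^{Z_2}1\cdots0^{Z_k}1\,000\cdots. \]
On other inputs, it responds with $0$'s only. The lengths $Z_1,\ldots,Z_k$ of the {\em clocks\/} are independent. Let $\rho=1-y^{-D}$. For $1\leq\ell\leq k$, let $h=h_{\lceil\ell/r\rceil}$ be the value used in the $\ell$-th round, and let $\omega_\ell=\exp(\pi\im/h)$. Then, for $t\geq0$,
\begin{equation}\label{clock}
\Pr[Z_\ell=t]=\gamma_\ell(1-\rho)\rho^t\Bigl(1+\sin\frac{\pi t}{h}\Bigr)
=\gamma_\ell(1-\rho)\rho^t\Bigl(1+\frac{\omega_\ell^t-\omega_\ell^{-t}}{2\im}\Bigr).
\end{equation}
The normalizing factor $\gamma_\ell$ satisfies
\[ \frac1{\gamma_\ell}=1+\frac{1}{2\im}\Bigl(\frac{1-\rho}{1-\rho\omega_\ell}-\frac{1-\rho}{1-\rho\omega_\ell^{-1}}\Bigr)=1+O(y^{1-D}). \]
In particular, $\gamma_\ell\in\F$ and $\gamma_\ell\to1$.

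\begin{lem}\label{complete}
If $y$ is large enough, then with the prover $\P$, the verifier accepts $0^y10^{p(y)}$ with probability at least $1-\varepsilon$.
\end{lem}

\begin{proof}
For large $y$, the verifier passes Step~(1), and it rejects in Step~(2) with probability at most $(z+1)^2/(y+1)^{2d+1}=O(1/y)$. Consider a round with a clock of length $Z$. The verifier rejects in Stage~(a) only if $Z<2gX$. Each value of $Z$ has probability $O(y^{-D})$, and $\Ex[2gX]=O(y^{d+2})$, so this has probability $O(1/y)$. In Stage~(b), it tosses at most $Z+1$ coins. As $\Ex[Z]=O(y^D)$, it rejects there with probability $O(1/y)$.

Since $h$ divides $g$, the condition in (\ref{good}) is $Z\bmod2h<h$. By (\ref{clock}), uniformly for $0\leq t<2h$,
\[ \Pr[Z\equiv t \!\!\pmod{2h}]=(1+o(1))\,\frac{1+\sin(\pi t/h)}{2h}. \]
So the probability of the condition tends to $\frac12+\frac1\pi>0.8$. The clocks are independent. By Hoeffding's inequality, the verifier rejects in Step~(4) with probability at most $(d+1)\exp(-r/200)\leq\varepsilon/2$.
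\end{proof}

We choose $y_0\geq2$ so that Lemmas~\ref{sound} and~\ref{complete} hold for all $y\geq y_0$. Then, $(\P,\V)$ and $(\P,\V')$ are proof systems for $L_p$ with error $\varepsilon$.

\section{When the Verifier Cheats}\label{cheat}
In this section we fix an arbitrary verifier $\V^*$, and study the probability $\acc(y)$ that $(\P,\V^*)$ accepts $0^y10^{p(y)}$. All constants may depend on $\V^*$.

\subsection{Replacing the prover by weights}
We first modify $\V^*$ without changing $\acc(y)$. It maintains in its state a {\em phase\/} in $\{1,\ldots,k+1\}$, which starts at $1$ and increases whenever it reads a $1$. In Phase $k+1$, it makes no queries, and proceeds as if it has read a $0$. Instead of rejecting, it loops in place. Before accepting, it reads the stream until it reaches Phase $k+1$, and walks to the left endmarker. Thus, there is a single accepting configuration $c_\acc$. Let $S$ be the resulting set of states.

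Consider the Markov chain on configurations in which each query is answered independently: by $0$ with probability $\rho$, and by $1$ with probability $1-\rho$. A query that is answered by $0$ is a {\em tick}. Given a vector $a\in\{-1,0,1\}^k$, the {\em weight\/} of a step is its probability, multiplied by $\omega_\ell^{a_\ell}$ if the step is a tick in Phase $\ell$. The weight of a finite path is the product of the weights of its steps, so its absolute value is the probability of the path. Let $W_a$ be the total weight of the paths from the initial configuration to $c_\acc$. Note that $|W_a|\leq1$.

Each of these paths reads $k$ complete clocks. So, by expanding the product of the $k$ distributions in (\ref{clock}), we get that
\begin{equation}\label{modes}
\acc(y)=\gamma_1\cdots\gamma_k\sum_{a\in\{-1,0,1\}^k}\xi_{a_1}\cdots\xi_{a_k}W_a,
\qquad\text{where } \xi_0=1 \text{ and } \xi_{\pm1}=\pm\frac1{2\im}.
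\end{equation}
It therefore suffices to study a single $W_a$, and we fix $a$ from now on.

A {\em marker configuration\/} is one in which the head is on a marker. There are $3|S|$ of them, and we identify them across different values of $y$. An {\em excursion\/} is a path with at least one step that leads from a marker configuration to a marker configuration and has no such configuration in between. Let $E(c,c')$ be the total weight of the excursions from $c$ to $c'$. We first study $E$, and then the way excursions are combined.

\subsection{Crossing a block is tame}
Inside a block, the head always scans $0$, so the states evolve as a Markov chain on $S$, which we call the {\em inner chain}. In order to make it total, we let the accepting state loop in place. Each edge $e$ of the inner chain has a weight, a head move $x_e\in\{-1,0,1\}$, and a bit $t_e$ that indicates whether it is a tick. The {\em displacement\/} of a cycle is the sum of its moves. We let the inner chain move a head on $\mathbb{Z}$, and identify a block of length $n$ with $\{1,\ldots,n\}$. Below, $n$ stands for either $y$ or $p(y)$.

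\begin{lem}\label{exit}
Start the inner chain in any state and any position in $\{1,\ldots,n\}$, and let $\sigma$ be the first time at which the head is in $\{0,n+1\}$. Then, $\Ex[\sigma\cdot\mathbf{1}_{\sigma<\infty}]\leq y^{O(1)}$.
\end{lem}

\begin{proof}
Every edge has probability $\Omega(y^{-D})$, so the chain enters a bottom strongly connected component within expected time $y^{O(1)}$. Such a component has no communication states, as the response $1$ increases the phase. Hence, its probabilities do not depend on $y$.

If all the cycles in the component have displacement $0$, then once the chain enters it, the position is a function of the state. So either the head never reaches $\{0,n+1\}$, or it does so within expected time $O(1)$. Otherwise, consider the positions at the successive visits to some fixed state of the component. They form a random walk with independent and identically distributed increments that have a finite variance and are not identically $0$. By Wald's identities, such a walk leaves $\{1,\ldots,n\}$ after an expected number of $O(n^2)$ increments, and these take expected time $O(n^2)$.
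\end{proof}

Let $A(\lambda)$ be the $S\times S$ matrix whose $(q,q')$ entry is the sum, over the edges $e$ from $q$ to $q'$, of the weight of $e$ times $\lambda^{x_e}$. Its entries are Laurent polynomials in $\lambda$ with coefficients in $\F$. The next lemma rules out the oscillations from which $\V^*$ could have learned something about $y$.

\begin{lem}\label{roots}
Let $\eta=y^{-C}$, for an integer $C\geq D$. Assume that $\lambda\in\F\setminus\{0\}$ is a root of $\det(I-(1-\eta)A(\lambda))$, and that $\nu\in\{\lambda,1/\lambda\}$ satisfies $|\nu|<1$ for all large $y$. Then, $\nu^n$ is tame.
\end{lem}

\begin{proof}
If $|\nu|$ does not tend to $1$, then $\nu^n$ is negligible. So assume that $\lambda=\lambda_0\exp(u)$, for a constant $\lambda_0$ with $|\lambda_0|=1$ and $u\in\F$ that tends to $0$. Then, $|\nu^n|=\exp(-n|\Re u|)$.

The determinant is a product over the strongly connected components of the inner chain. Hence, there is a component $K$ such that the diagonal block $(1-\eta)A_K(\lambda)$ has the eigenvalue~$1$. All the states in $K$ have the same phase. So all the ticks in $K$ have the same weight $\exp(s)$, where
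\[ s=\log\rho+\frac{b\pi\im}{h}=\frac{b\pi\im}{h}+O(y^{-D}), \]
for some $b\in\{-1,0,1\}$ and $h=y+j$. If $K$ has no ticks, we take $b=0$. For an edge $e$ within $K$, let $w_e=1$ if $e$ is a tick, and let $w_e$ be the probability of $e$ otherwise. These are rational constants. Let $B(u,s)$ be the $K\times K$ matrix with entries
\[ B(u,s)_{q,q'}=\sum_{e:\,q\to q'}w_e\exp(ux_e+st_e). \]
The matrix $B(0,0)$ is irreducible and substochastic.

We first get rid of $\lambda_0$. Letting $y\to\infty$, we find a vector $v\neq0$ with $v_q=\sum_{e:\,q\to q'}w_e\lambda_0^{x_e}v_{q'}$ for all $q\in K$, where the sum ranges over the edges within $K$ that leave $q$. If $|v_q|$ is maximal, this forces the $w_e$'s in the sum to add up to $1$, and forces $\lambda_0^{x_e}v_{q'}=v_q$ for each of these edges. By strong connectivity, the same holds for all $q\in K$. Thus, $B(0,0)$ is stochastic, the matrix $A_K(\lambda)$ is similar to $B(u,s)$, and $\lambda_0^x=1$ for the displacement $x$ of every cycle in $K$. Some cycle has a nonzero displacement. Indeed, otherwise $B(u,s)$ is similar to $B(0,s)$, whose spectral radius is at most $1$, and so it does not have the eigenvalue $1/(1-\eta)$. It follows that $\lambda_0$ is a root of unity, and $\lambda_0^n$ is periodic in $y$. It is left to show that $\nu^n$ is negligible or that $\exp(\pm nu)$ is tame.

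The eigenvalue $1$ of $B(0,0)$ is simple. So, for small $u$ and $s$, the matrix $B(u,s)$ has a single eigenvalue near $1$, of the form $\exp(\Lambda(u,s))$, for an analytic function $\Lambda$ with $\Lambda(0,0)=0$. Our root satisfies
\begin{equation}\label{disp}
\Lambda(u,s)=-\log(1-\eta)=O(y^{-D}).
\end{equation}
Let $\mu$ and $\tau$ be the means of $x_e$ and $t_e$ under the stationary distribution of $B(0,0)$. They are rational. We use the standard expansion
\[ \Lambda(u,s)=\mu u+\tau s+\tfrac12Q(u,s)+O(|u|^3+|s|^3), \]
where $Q$ is a real positive semidefinite quadratic form with the following property (cf.\ \cite[Chapter~4]{PP90}):
\begin{itemize}
\item[($*$)] If $\alpha,\beta$ are real, $\alpha\mu+\beta\tau=0$, and $Q(\alpha,\beta)=0$, then $\alpha x_e+\beta t_e$ sums to $0$ on every cycle in $K$.
\end{itemize}
To see this, fix real $\alpha$ and $\beta$. By solving Poisson's equation, we find $\psi:K\to\mathbb{R}$ such that the function $f_e=\alpha(x_e-\mu)+\beta(t_e-\tau)+\psi(q')-\psi(q)$, for $e:q\to q'$, has mean $0$ over the edges that leave each state. The matrix $B(\theta\alpha,\theta\beta)$ is similar to $\exp(\theta(\alpha\mu+\beta\tau))$ times the matrix with entries $\sum_e w_e\exp(\theta f_e)$. Each row of the latter sums to $1+\frac{\theta^2}{2}\sum_ew_ef_e^2+O(\theta^3)$. Multiplying by its left eigenvector gives the expansion, with $Q(\alpha,\beta)$ being the stationary mean of $f_e^2$. If this mean is $0$, then all the $f_e$'s are $0$, which gives ($*$).

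We distinguish between two cases. Assume first that $\mu=0$. Some cycle has a nonzero displacement, so $Q(1,0)>0$ by ($*$). If $\tau=0$, then $K$ has no ticks and $\Lambda$ does not depend on $s$. So, whether $\tau$ is zero or not, (\ref{disp}) reads
\[ \tfrac12Q(1,0)\,u^2\,(1+o(1))=-\tau s\,(1+o(1))+O(y^{-D}). \]
If $b=0$, then $u=O(y^{-D/2})=O(y^{-d-1})$. So $nu$ is a bounded element of $\F$, and we are done by~(T2). If $b\neq0$, then $\tau>0$, and $yu^2$ tends to a nonzero imaginary number. Hence, $|\Re u|=\Theta(y^{-1/2})$. As $n\geq y$, we get that $\nu^n$ is negligible.

Assume now that $\mu\neq0$, and let $\kappa=-\tau/\mu$. By the implicit function theorem, (\ref{disp}) gives $u=U(s)+O(y^{-D})$, where $U$ is the analytic solution of $\Lambda(U(s),s)=0$ with $U(0)=0$. We have that
\[ U(s)=\kappa s+\kappa's^2+O(|s|^3),\qquad\text{where }\kappa'=-\frac{Q(\kappa,1)}{2\mu}\in\mathbb{R}. \]
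If $\kappa'=0$, then ($*$) implies that $B(\kappa s,s)$ is similar to $B(0,0)$, and so $U(s)=\kappa s$ exactly. Accordingly, the difference $u-\kappa b\pi\im/h$ is always $O(y^{-2})$, and it is $O(y^{-D})$ when $b=0$ or $\kappa'=0$.

Thus, if $b=0$, or $\kappa'=0$, or $n$ has degree at most $2$ as a polynomial in $y$, then $n(u-\kappa b\pi\im/h)$ is bounded. Since $h=y+j$, we can write $n/h=N(y)+O(1/y)$, for a polynomial $N$ with integer coefficients. So $nu$ is the sum of $\kappa b\pi\im N(y)$ and a bounded element of $\F$. As $\kappa$ is rational, $\exp(\kappa b\pi\im N(y))$ is periodic in $y$, and $\exp(\pm nu)$ is tame. In the remaining case, $n=\Omega(y^3)$ and $\Re u=-\kappa'\pi^2h^{-2}+O(y^{-3})$ with $\kappa'\neq0$, and so $\nu^n$ is negligible.
\end{proof}

We can now approximate the weights of the excursions to any polynomial precision.

\begin{lem}\label{excursion}
For every $C$, there is a tame matrix $\tilde E$ with $E=\tilde E+O(y^{-C})$.
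\end{lem}

\begin{proof}
An excursion consists of one step, whose weight is in $\F$, possibly followed by a path of the inner chain that starts in some $c\in S\times\{1,n\}$ and ends in its first visit to $\Delta=S\times\{0,n+1\}$. Let $H$ be the row vector, indexed by $\Delta$, of the total weights of these paths. It suffices to approximate $H$.

We {\em damp\/} the inner chain by multiplying the weight of each step by $1-\eta$, where $\eta=y^{-C'}$. Let $\tilde H$ be the resulting vector. The weight of a path of length $\sigma$ changes by at most $\eta\sigma$ times its probability. So, by Lemma~\ref{exit}, we can choose an integer $C'\geq D$ for which $H=\tilde H+O(y^{-C})$. We prove that $\tilde H$ is tame.

For $c_1,c_2\in S\times\mathbb{Z}$, let $\Gamma(c_1,c_2)$ be the total damped weight of all the paths from $c_1$ to $c_2$. The sum converges absolutely. Let $Y$ be the $\Delta\times\Delta$ matrix of the total damped weights of the paths that start in $\Delta$ and end in their first return to $\Delta$. Splitting paths at their first visit, or first return, to $\Delta$, we get that
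\[ \Gamma_{c,\Delta}=\tilde H\,\Gamma_{\Delta,\Delta}\qquad\text{and}\qquad\Gamma_{\Delta,\Delta}=I+Y\,\Gamma_{\Delta,\Delta}. \]
So $\Gamma_{\Delta,\Delta}$ has the inverse $I-Y$, whose entries are bounded by $2$, and $\tilde H=\Gamma_{c,\Delta}\Gamma_{\Delta,\Delta}^{-1}$. By~(T3), it suffices to prove that $\Gamma_{c,\Delta}$ and $\Gamma_{\Delta,\Delta}$ are tame.

Each of their entries is the coefficient of $\lambda^x$, for some $x\in\{0,\pm1,\pm n,\pm(n+1)\}$, in the Laurent expansion on the unit circle of an entry of
\[ \sum_{t\geq0}(1-\eta)^tA(\lambda)^t=(I-(1-\eta)A(\lambda))^{-1}. \]
Such an entry is a rational function of $\lambda$ over $\F$. As $\F$ is algebraically closed, it is the sum of a Laurent polynomial over $\F$ and finitely many terms $\zeta/(\lambda-\lambda_1)^l$, where $\zeta\in\F$ and $\lambda_1\in\F\setminus\{0\}$ is a root of $\det(I-(1-\eta)A(\lambda))$. The series above converges on the unit circle, so $|\lambda_1|\neq1$. Hence, either $|\lambda_1|>1$ for all large $y$, or $|\lambda_1|<1$ for all large $y$. The expansions in the two cases are
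\[ \frac1{(\lambda-\lambda_1)^l}=(-\lambda_1)^{-l}\sum_{t\geq0}\binom{t+l-1}{l-1}\lambda_1^{-t}\lambda^t
\quad\text{and}\quad
\frac1{(\lambda-\lambda_1)^l}=\sum_{t\geq0}\binom{t+l-1}{l-1}\lambda_1^{t}\lambda^{-t-l}. \]
Therefore, for $x\in\{0,\pm1\}$, the coefficient of $\lambda^x$ is in $\F$. For the other values of $x$ and large $y$, it is a finite sum of elements of $\F$, each multiplied by a power $\nu^n$ as in Lemma~\ref{roots}. In both cases, it is tame.
\end{proof}

\subsection{Waiting does not help}
Lemma~\ref{excursion} cannot be applied to all the excursions of a run, as there may be exponentially many of them. We show that all but polynomially many can be accounted for exactly, using the results of Section~\ref{alone}.

\begin{thm}[Convergence]\label{converge}
For every verifier $\V^*$, there is $m\geq1$ such that the probability that $(\P,\V^*)$ accepts $0^y10^{p(y)}$ converges on each residue class of $y$ modulo $m$.
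\end{thm}

\begin{proof}
Consider a marker configuration $c\neq c_\acc$, and imagine that the blocks adjacent to its marker are infinite. We say that $c$ is {\em active\/} if some path from $c$ makes a query before it returns to a marker configuration. This includes the case in which the first step is a query. The set $\A$ of active configurations does not depend on $y$. Fix one such path for each $c\in\A$. For large $y$, these paths fit in the actual blocks. So there is a constant $\beta>0$ such that from every active configuration, a query is made before the next marker configuration with probability at least $\beta$. From a marker configuration that is not active, no query is made before the next one.

For a marker configuration $c$ and $c'\in\A\cup\{c_\acc\}$, let $J(c,c')$ be the probability that, starting in $c$, the first configuration in $\A\cup\{c_\acc\}$ that is visited is $c'$. The visit may take place at time $0$. No query is made before it, so $J(c,c')$ is also the total weight of the corresponding paths. Moreover, it is the acceptance probability of a fixed 2PFA: the 2PFA walks to the marker of $c$, simulates $\V^*$ from $c$ until it visits $\A\cup\{c_\acc\}$, and accepts if it is then in $c'$. It can detect the visit, since a marker configuration is determined by the state and the scanned symbol. By Corollary~\ref{alone tame}, the matrix $J$ is tame.

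Let $T=(EJ)_{\A,\A}$ and $f=(EJ)_{\A,c_\acc}$, and let $c_0$ be the initial configuration. Splitting the accepting paths at their visits to $\A$, we get that
\[ W_a=J(c_0,c_\acc)+J_{c_0,\A}\Bigl(\sum_{t\geq0}T^t\Bigr)f. \]
The sum of $|T^t(c,c')|$, over all $t$ and $c'$, is at most the expected number of visits to $\A$ in the Markov chain that starts in $c$. The expected number of queries is at least $\beta$ times this number, and is at most $k/(1-\rho)=ky^D$. Hence, the series converges to $(I-T)^{-1}$, whose entries are $O(y^D)$.

We apply Lemma~\ref{excursion} with $C=2D+1$, and define $\tilde T$ and $\tilde f$ with $\tilde E$ instead of $E$. They are tame, and they differ from $T$ and $f$ by $O(y^{-2D-1})$. So, for large $y$, the matrix $I-\tilde T$ is invertible, and $(I-\tilde T)^{-1}=(I-T)^{-1}+O(1/y)$. By~(T3), this inverse is tame. Thus,
\[ \tilde W_a=J(c_0,c_\acc)+J_{c_0,\A}(I-\tilde T)^{-1}\tilde f \]
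is tame. As $f$ is bounded, $W_a=\tilde W_a+O(1/y)$. In particular, $\tilde W_a$ is bounded. By~(T2), it converges on the residue classes of some modulus, and so does $W_a$. We take $m$ to be a common multiple of the moduli of the $3^k$ vectors $a$, and the theorem follows from (\ref{modes}).
\end{proof}

We are now ready to prove our main result.

\begin{thm}[Zero knowledge against every verifier]\label{main}
Consider a nonconstant polynomial $p$ with nonnegative integer coefficients, and $0<\varepsilon<\frac12$. There are a prover $\P$, a polynomial-time verifier $\V$, and a sweeping verifier $\V'$ such that the following hold.
\begin{enumerate}
\item Both $(\P,\V)$ and $(\P,\V')$ are proof systems for $L_p$ with error $\varepsilon$.
\item For every verifier $\V^*$ and all $X,Y\subseteq L_p$, if $(\P,\V^*)$ separates $X$ from $Y$, then so does a one-way deterministic finite automaton.
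\end{enumerate}
\end{thm}

\begin{proof}
The first item is proved in Section~\ref{system}. For the second, let $m$ be as in Theorem~\ref{converge}, and let $\varepsilon'<\frac12$ be such that the acceptance probability is at least $1-\varepsilon'$ on $X$ and at most $\varepsilon'$ on $Y$. Let $L'$ be the regular language of the words $0^y10^z$ for which the limit on the residue class of $y$ is at least $\frac12$. Only finitely many words of $X$ are not in $L'$, and only finitely many words of $Y$ are in $L'$. So a finite modification of $L'$, which is regular too, contains $X$ and is disjoint from $Y$.
\end{proof}

\begin{cor}[Nontrivial zero knowledge]\label{strict}
Let $\C$ be the class of all verifiers, of polynomial-time verifiers, or of sweeping verifiers. Then, $\{0^y10^{y^2}:y\geq0\}$ is in $\ZK(\C)\setminus\REC(\C)$. For the class of all verifiers, we have that
\[ \REC(\C)\subsetneq\ZK(\C)\subsetneq\IP(\C). \]
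\end{cor}

\begin{proof}
One-way deterministic automata belong to all three classes, so the first claim follows from Theorem~\ref{main} and Corollary~\ref{hard}. The second inclusion is strict because the language of palindromes has a proof system but no recognition zero-knowledge one \cite{DS92b}.
\end{proof}

\begin{rem}[Verifiers with an output]
Theorem~\ref{converge} says more than recognition zero knowledge requires, as it does not assume that $\V^*$ has a bounded error. Assume that $\V^*$ halts with an output from a finite set. Applying the theorem to each output, we get that up to a statistical distance that tends to $0$, the distribution of the output depends only on $y\bmod m$, for some $m$.
\end{rem}

\begin{rem}[Real transition probabilities]
We used the rationality of the transition probabilities of $\V^*$ only in order to know that $\kappa$ is rational, at the end of the proof of Lemma~\ref{roots}. This is not needed when $b=0$, or when $n$ has degree $1$, as then $nu$ is bounded. When $\kappa'=0$, it follows from ($*$), applied to a cycle with a nonzero displacement. So it is used only when $n$ has degree $2$. Hence, $\{0^y10^{y^3}:y\geq0\}$ has a nontrivial proof that is zero knowledge even against verifiers with arbitrary real transition probabilities.
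\end{rem}

\section{Directions for Future Research}
We showed that a prover can convince a finite automaton of a statement that no such automaton can check on its own, without enabling any finite automaton to decide anything new about the input. The prover has to supply enough information for an exact arithmetic test, but not enough to serve as a second counter. A constant number of clocks, each with three Fourier modes, achieves both.

The main problem that remains is to characterize the languages that have zero-knowledge proofs. Our languages have at most one word of each length, and our analysis relies on the fact that their words depend on a single parameter. Two test cases are the language $\{0^y10^z : y \text{ divides } z\}$, which has two parameters, and nonregular unary languages, for which all the proof systems we know let the verifier run computations like the one in Example~\ref{naive}. Also, our guarantee concerns what a verifier can decide, or output from a finite set. We do not simulate the stream of the prover, and it would be interesting to find a stronger notion of simulation that is meaningful for finite automata and still admits nontrivial proofs. Finally, our honest verifier is either polynomial-time or sweeping. We do not know whether a verifier that is both can take part in a proof for the squares that is zero knowledge against all finite-state verifiers.

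\end{document}
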